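\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bF}{\mathbf F}
\newcommand{\bq}{\mathbf q}
\newcommand{\bW}{\mathbf W}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Discontinuous flux: a short proof of well-posedness]
{A short proof of well-posedness for scalar conservation laws
with discontinuous flux}
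\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Andreianov and Mitrovi\'c on existence
and uniqueness of admissible solutions to multidimensional scalar conservation
laws whose genuinely nonlinear flux jumps across Lipschitz hypersurfaces.
The interface condition is obtained by comparing viscous solutions with a
single boundary layer on a half-line. One application of Young's inequality
absorbs the error due to the curvature of the interface. No rectification,
adapted diffusion or patching of local solutions is needed. The proof also
shows that the ordinary viscosity $\eps\Delta$ selects the admissible solution
for curved, moving and intersecting interfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq:cl}
 \pa_t u+\dv \ff(t,x,u)=S(t,x,u),\qquad u|_{t=0}=u_0,\qquad x\in\R^d,
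\end{equation}
for a flux that jumps across a union $\Sigma$ of hypersurfaces of space-time.
Layered porous media, sedimentation and road traffic lead to such equations.
Kruzhkov's inequalities \cite{Kru}, imposed away from $\Sigma$, do not
determine the solution, and a further condition is needed on $\Sigma$.

Throughout, $X=(t,x)\in\Pi:=[0,\infty)\times\R^d$ and $\sgn0=0$. The operators
$\nabla,\dv,\Delta$ act in $x$, while $\nabla_X$ and $\Div$ act in $X$. We put
\[
 \bF(X,k)=(k,\ff(X,k)),\qquad
 \bq(X,k,l)=\sgn(k-l)\bigl(\bF(X,k)-\bF(X,l)\bigr).
\]

\subsection{Refined entropy inequalities and earlier proofs}

Kruzhkov's inequality contains the product $\sgn(u-k)\dv\ff(\cdot,k)$, which
has no meaning on $\Sigma$. Karlsen, Risebro and Towers \cite{KRT} and Panov
\cite{P10} estimate its singular part by its total variation. Uniqueness then
requires a restriction on the way the fluxes cross. Diehl \cite{Die} and
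Andreianov, Karlsen and Risebro \cite{AKR10,AKR11} removed this restriction by
describing the admissible pairs of traces, the \emph{vanishing viscosity germ}.
Andreianov and Mitrovi\'c \cite{AM} proposed instead to give the solution a
value $p$ on $\Sigma$, and to require
\begin{equation}\label{eq:adm}
 \Div\bq(X,u,k)+\sgn(p-k)\,\dv\ff(\cdot,k)\le \sgn(u-k)\,S(X,u).
\end{equation}
Their main result \cite[Theorem~3]{AM} is that \eqref{eq:cl} has exactly one
solution in this sense.

Uniqueness is proved in \cite{AM} by going through the orderings of six
numbers. It can be obtained more quickly from the description of the germ by
Godunov fluxes, for which we refer to Andreianov and Canc\`es \cite{AC}. We use
that argument and claim no novelty for it. Uniqueness for much rougher fluxes
is studied in \cite{CDD,CDDG}.

Existence is the harder part. For a flat interface, \cite{AM} first derives the
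inequalities of \cite{KRT}, then examines the crossing points of the fluxes,
and finally compares the viscous solutions with a two-sided standing profile,
an idea from \cite{AKR10,AKR11}. On a curved interface the comparison involves
second derivatives of the interface, so that \cite{AKR10} treats $C^2$ graphs.
To reach Lipschitz interfaces, \cite{AM} rectifies $\Sigma$ by a possibly
singular change of variables and solves parabolic problems on an exhaustion of
the new domain. A second construction, with a degenerate diffusion adapted to
$\Sigma$, is sketched there. Mitrovi\'c \cite{M25} flattens the interface
locally, applies the flat theorem of \cite{AM}, and patches the local solutions
by finite propagation. In \cite{M26} he uses this localization to treat $C^2$
flux branches and time-independent $C^2$ interfaces without genuine
nonlinearity. For moving interfaces in one space dimension, see also
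\cite{BGS}.

\subsection{Assumptions}

The functions $\ff$ and $S$ are Borel on $\Pi\times[a,b]$. We call
$\bF(X,\cdot)$ \emph{nondegenerate} if, for each $\xi\in\R^{d+1}\setminus\{0\}$,
the function $\xi\cdot\bF(X,\cdot)$ is not constant on any interval of positive
length.

\begin{itemize}
\item[(A1)] $\Sigma\subset\Pi$ is closed. There is a closed set
$\gamma\subset\Sigma$ with $\mathcal H^d(\gamma)=0$ such that, near each point
of $\Sigma\setminus\gamma$ and after a rotation of the space axes, $\Sigma$ is a
Lipschitz graph $x_1=\phi(t,x_2,\dots,x_d)$.
\item[(A2)] $\ff$ and $S$ are $L$-Lipschitz in $k$, and each
$\dv\ff(\cdot,k)$ is a Radon measure. On each component of
$\Pi\setminus\Sigma$, both $\ff$ and $\pa_k\ff$ are Lipschitz in $X$, uniformly
in $k$.
\item[(A3)] $\ff(t,\cdot,a)$ and $\ff(t,\cdot,b)$ are constant for a.e.\ $t$,
$S(\cdot,a)\ge0\ge S(\cdot,b)$, and $a\le u_0\le b$.
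\item[(A4)] $\bF(X,\cdot)$ is nondegenerate for a.e.\ $X\in\Pi$, and so are its
one-sided limits at $\mathcal H^d$-a.e.\ $X\in\Sigma$.
\end{itemize}

Condition (A1) covers the almost rectifiable sets of \cite{AM}. Away from a set
of codimension two, these are images of flat pieces under a locally
bi-Lipschitz map that moves only $x_1$, and the edges of the pieces can be put
into $\gamma$. Conditions (A2)--(A4) are the regularity, confinement and
genuine nonlinearity assumptions of \cite{AM}.

\begin{remark}\label{rem:gnl}
In \cite{AM}, genuine nonlinearity is printed with the words ``for almost every
$(t,x)$'' and serves to invoke a compactness theorem and a trace theorem.
In (A4) we spell out what these theorems require: the null set does not depend
on $\xi$, and the condition includes the one-sided fluxes on $\Sigma$.
The proof in \cite{AM} needs this reading too. For example, let
$\ff=x^2k(1-k)$ for $0<x<1$, and let $u_0$ be alternately $0$ and $1$ on the
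intervals $(2^{-j-1},2^{-j})$. Signals travel with speed at most $x^2$, so $u$
has no strong trace at $x=0$. We use (A4) only through the same two theorems,
and we make no claim in cases where they fail.
\end{remark}

\subsection{The result and the ideas of the proof}

Theorem~\ref{th:main} states that under (A1)--(A4) there is a unique admissible
solution, that it depends continuously on $u_0$, and that it is the limit of
the solutions of
\begin{equation}\label{eq:visc}
 \pa_t u_\eps+\dv\ff(X,u_\eps)=S(X,u_\eps)+\eps\Delta u_\eps,\qquad
 u_\eps|_{t=0}=u_0 .
\end{equation}
For general Lipschitz interfaces in several dimensions, the last assertion
appears to be new. Two observations shorten the proof.

First, the comparison profile need not have the same flux on both sides of
$\Sigma$. We take a constant on one side and, on the other, the classical
boundary layer associated with the Dirichlet condition of \cite{BLN}. This
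profile always exists, and the inequality it yields gives $p$ directly. Crossing
points play no role.

Second, a flat profile laid along a Lipschitz interface solves \eqref{eq:visc}
up to small errors, one of which is a divergence. Kato's inequality for $|w|$
cannot handle that term. The entropy $\sqrt{w^2+\delta(X)^2}$ can, provided the
weight $\delta$ is concentrated in the viscous layer. Thus $\nabla\phi$ is
never differentiated and the equation is never transformed.

\subsection{Outline of the paper}

Section~\ref{sec:local} contains the analysis near one piece of $\Sigma$. The
new part is Lemmas~\ref{lem:kato} and~\ref{lem:layer}.
Section~\ref{sec:global} states and proves the theorem. Like \cite{AM}, we rely
on Panov's compactness theorem, Kruzhkov's doubling of variables and strong
traces. The appendix recalls the proofs of the last two at the present level of
regularity. No result of \cite{AM} is used.

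\section{Admissibility conditions near a Lipschitz interface}\label{sec:local}

\subsection{Definition of solution and interface traces}

Subtracting $\ff(X,a)$ from the flux changes nothing, so by (A2) and (A3) we may
assume that $\ff$ and $S$ are bounded. We extend them by constants for $k<a$ and
for $k>b$.

\begin{definition}[\cite{AM}]
A function $u\in C([0,\infty);L^1_{loc}(\R^d))$ with values in $[a,b]$ is an
\emph{admissible solution} of \eqref{eq:cl} if $u(0)=u_0$ and there is a Borel
function $p$, equal to $u$ a.e., such that \eqref{eq:adm} holds in
$\mathcal D'(\{t>0\})$ for every $k\in[a,b]$.
\end{definition}

By (A3), the choices $k=a$ and $k=b$ give $\Div\bF(X,u)\le S(X,u)$ and the
opposite inequality. So $u$ is a weak solution, which is all that
\eqref{eq:adm} says for $k\notin[a,b]$ when $p$ has values in $[a,b]$.

In $\Omega:=\{t>0\}\setminus\Sigma$, the measure $\dv\ff(\cdot,k)$ is a function
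$D(X,k)$. Locally in $X$, it is bounded and Lipschitz in $k$. An $[a,b]$-valued
function satisfying \eqref{eq:adm} in $\Omega$, with $p=u$, is called a
\emph{Kruzhkov solution}.

Near a point of $\Sigma\setminus\gamma$ with $t>0$, write
\[
 \sigma=(t,x_2,\dots,x_d),\qquad z=x_1-\phi(\sigma),\qquad
 N=\nabla_Xz,\qquad n=\nabla z .
\]
The vectors $N$ and $n$ are bounded and depend only on $\sigma$, and $|n|\ge1$.
A \emph{chart} is a set $U=\{\sigma\in V,\ |z|<r_0\}$, where $V$ is a ball and
$U\cap\Sigma=U\cap\{z=0\}$. We have $dX=d\sigma\,dz$, and we also write $d\sigma$
for the corresponding measure on $\Sigma$. A bounded function $W$ has
\emph{traces} $W^\pm$ if
\[
 \frac1h\int_0^h|W(\sigma,\pm z)-W^\pm(\sigma)|\,dz\to0
 \quad\text{in }L^1_{loc}(V)\text{ as }h\downarrow0 .
\]
On the sides $\pm z>0$, the functions $\bF$ and $\bq$ have Lipschitz extensions
$\bF^\pm$, $\bq^\pm$ up to $\Sigma$. For $X\in\Sigma$ the normal fluxes are
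\[
 f(k)=\bF^+(X,k)\cdot N,\qquad g(k)=\bF^-(X,k)\cdot N .
\]

\begin{proposition}[Known facts]\label{prop:known}
\leavevmode
\begin{itemize}
\item[(i)] Let $O$ be open, let $\bF$ be continuous on $O\times[a,b]$ and
nondegenerate for a.e.\ $X$, and let $u_j:O\to[a,b]$ be measurable. If
$\Div\bq(X,u_j,k)$ is precompact in $H^{-1}_{loc}(O)$ for every $k\in[a,b]$,
then $(u_j)$ is precompact in $L^1_{loc}(O)$.
\item[(ii)] Kruzhkov solutions belong to $C((0,\infty);L^1_{loc}(\R^d))$, and any
two of them satisfy in $\Omega$
\begin{equation}\label{eq:kato}
 \Div\bq(X,u,v)\le\sgn(u-v)\bigl(S(X,u)-S(X,v)\bigr).
\end{equation}
\item[(iii)] A Kruzhkov solution has traces $u^\pm$ in every chart.
\end{itemize}
\end{proposition}

Part (i) is \cite[Theorem~6]{P10}. It is stated there for the flux evaluated at
the truncation of $u_j$ to $[k,l]$, which equals
$\frac12(\bq(X,u_j,k)-\bq(X,u_j,l)+\bF(X,k)+\bF(X,l))$. Its hypothesis is checked
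with Murat's lemma \cite{Mur}: a family that is locally bounded in
$W^{-1,\infty}$ is precompact in $H^{-1}_{loc}$ if it is the sum of a locally
bounded family of measures and a family precompact in $H^{-1}_{loc}$.
For (ii) and (iii), see the appendix.

We also need two standard cut-off arguments.

\begin{lemma}\label{lem:cut}
Let $\bW$ be a bounded vector field.
\begin{itemize}
\item[(a)] Suppose that $\bW$ has traces in a chart $U$, and let $\rho,\beta$ be
bounded. Then $\Div\bW\le\rho+\beta\,d\sigma$ in $U$ if and only if
$\Div\bW\le\rho$ in $U\setminus\Sigma$ and $(\bW^+-\bW^-)\cdot N\le\beta$ a.e.
\item[(b)] If $\mu$ is a Radon measure that does not charge $\gamma$, and
$\Div\bW\le\mu$ off $\gamma$, then $\Div\bW\le\mu$ everywhere. The measures
$\dv\ff(\cdot,k)$ do not charge $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split a test function as $\varphi\zeta_h+\varphi(1-\zeta_h)$, with
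$\zeta_h=(1-|z|/h)^+$, and note that
$-\int\bW\cdot\nabla_X(\varphi\zeta_h)\,dX\to
\int(\bW^+-\bW^-)\cdot N\,\varphi\,d\sigma$.

(b) A compact set $K\subset\gamma$ can be covered by finitely many balls with
$\sum r_i^d$ arbitrarily small. This gives Lipschitz functions
$0\le\zeta_j\le1$, equal to $1$ near $K$, with $\zeta_j\to1_K$ pointwise and
$\nabla_X\zeta_j\to0$ in $L^1$. For the first claim, take
$K=\gamma\cap\supp\varphi$ and test with $(1-\zeta_j)\varphi$. For the second,
test with $\zeta_j$.
\end{proof}

Let $u$ be both a weak solution and a Kruzhkov solution. By
Lemma~\ref{lem:cut}(a), applied to $\pm\bF(X,u)$,
\[
 g(u^-)=f(u^+)=:s\qquad\text{a.e.\ on }\Sigma\cap U .
\]
Put $\iota=\sgn(u^+-u^-)$. From now on, $[\alpha,\beta]$ is the closed segment
between $\alpha$ and $\beta$, in either order. The following condition defines
the vanishing viscosity germ of \cite{AKR11}:
\begin{equation}\label{eq:germ}
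 p\in[u^-,u^+],\qquad \iota(g-s)\ge0\ \text{ on }[u^-,p],\qquad
 \iota(f-s)\ge0\ \text{ on }[p,u^+].
\end{equation}

\begin{lemma}\label{lem:germ}
For such $u$, the inequalities \eqref{eq:adm} hold in $U$ with some $p$ if and
only if \eqref{eq:germ} holds a.e.\ on $\Sigma\cap U$ with some Borel $p$.
\end{lemma}

\begin{proof}
We have $\dv\ff(\cdot,k)=D(X,k)+(f(k)-g(k))\,d\sigma$ in $U$. By
Lemma~\ref{lem:cut}(a), inequality \eqref{eq:adm} is therefore equivalent to
\begin{multline}\label{eq:point}
 \bigl[\sgn(p-k)-\sgn(u^+-k)\bigr](f(k)-s)\\
 +\bigl[\sgn(u^--k)-\sgn(p-k)\bigr](g(k)-s)\le0\quad\text{a.e.}
\end{multline}
Under \eqref{eq:germ}, both products are nonpositive for every $k$.

Conversely, suppose that \eqref{eq:point} holds at a point for all rational $k$.
Replace $p$ by its projection onto $[u^-,u^+]$. This does not affect
\eqref{eq:point} for $k$ strictly between $u^-$ and $u^+$. The left-hand side is
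$-2\iota(g(k)-s)$ inside $[u^-,p]$ and $-2\iota(f(k)-s)$ inside $[p,u^+]$, so
\eqref{eq:germ} follows by continuity.
\end{proof}

\subsection{The sign of the interface term}

The Godunov flux $G_h(\alpha,\beta)$ of a continuous function $h$ is the minimum
of $h$ on $[\alpha,\beta]$ if $\alpha\le\beta$, and the maximum otherwise. It is
nondecreasing in $\alpha$ and nonincreasing in $\beta$. Condition
\eqref{eq:germ} gives $s=G_g(u^-,p)=G_f(p,u^+)$.

\begin{lemma}[cf.\ \cite{AC}]\label{lem:diss}
If $(u^\pm,p_u,s_u)$ and $(v^\pm,p_v,s_v)$ satisfy \eqref{eq:germ}, then
\[
 \bigl(\bq^+(X,u^+,v^+)-\bq^-(X,u^-,v^-)\bigr)\cdot N\le0 .
\]
\end{lemma}

\begin{proof}
The left-hand side equals $[\sgn(u^+-v^+)-\sgn(u^--v^-)](s_u-s_v)$. Suppose it
is positive. By symmetry we may assume $s_u>s_v$. Then $u^\pm\ne v^\pm$, hence
$u^+>v^+$ and $u^-<v^-$. If $p_u\le p_v$, then
$s_u=G_f(p_u,u^+)\le G_f(p_v,v^+)=s_v$. If $p_u\ge p_v$, then
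$s_u=G_g(u^-,p_u)\le G_g(v^-,p_v)=s_v$. Both are contradictions.
\end{proof}

\subsection{The vanishing viscosity limit}

By \emph{viscous approximations} we mean $[a,b]$-valued weak solutions $u_\eps$
of \eqref{eq:visc} in $\{|x|<1/\eps\}$, $0<\eps<1$, that lie in
$L^2(0,T;H^1)$ for all $T$. No boundary condition is prescribed, so solutions on
the whole space are included.

Such functions exist. Take the boundary value $a$. The map sending $v$ to the
solution of the heat equation with right-hand side $S(X,v)-\dv\ff(X,v)$ is a
contraction in $L^2(e^{-\lambda t}dX)$ for large $\lambda$. Testing the equation
for its fixed point with $(u_\eps-b)^+$ and $(a-u_\eps)^+$, and using (A3), we
get $a\le u_\eps\le b$.

The next lemma is a Kato inequality that allows an error $E$ in the flux.

\begin{lemma}\label{lem:kato}
Let $w$ and $\nabla w$ be locally square integrable, and let
\[
 \pa_tw+\dv(B-\eps\nabla w)=\rho,\qquad |B|\le M|w|+E .
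\]
Here $E$ is bounded, and $\rho$ is a bounded function plus, in a chart, a
bounded function times $d\sigma$. Let $\delta>0$ be Lipschitz, with
$\eps|\nabla_X\delta|\le M\delta$. Then $\eta=\sqrt{w^2+\delta^2}$ and
$\theta=w/\eta$ satisfy
\[
 \pa_t\eta+\dv\Bigl(\theta B+\frac{\eps\delta\nabla\delta}{\eta}\Bigr)
 \le\eps\Delta\eta+\theta\rho
 +\frac1\eps\Bigl((M+2M^2)\,\delta+\frac{E^2}{\delta}\Bigr).
\]
\end{lemma}

\begin{proof}
Locally, $\pa_tw\in L^2_tH^{-1}_x$ and $\theta\in L^2_tH^1_x$. In particular
$\theta$ has a trace on $\Sigma$, bounded by $1$. We may thus multiply the
equation by $\theta$ and use the chain rule:
\[
 \pa_t\eta+\dv\bigl(\theta(B-\eps\nabla w)\bigr)
 =\theta\rho+\frac{\delta\,\pa_t\delta}{\eta}
 +\nabla\theta\cdot(B-\eps\nabla w).
\]
On the left, $\theta\nabla w=\nabla\eta-\delta\nabla\delta/\eta$. On the right,
$|\delta\,\pa_t\delta|/\eta\le M\delta/\eps$. Put
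$\xi=\nabla w-w\nabla\delta/\delta$, so that $\nabla\theta=\delta^2\eta^{-3}\xi$.
By Young's inequality,
\[
 \nabla\theta\cdot(B-\eps\nabla w)
 =\frac{\delta^2}{\eta^3}\,\xi\cdot
   \Bigl(B-\eps w\frac{\nabla\delta}{\delta}-\eps\xi\Bigr)
 \le\frac{\delta^2}{\eta^3}\,\frac{(2M|w|+E)^2}{4\eps}.
\]
Since $\delta^2w^2/\eta^3\le\delta$ and $\delta^2/\eta^3\le1/\delta$, the last
expression is at most $(2M^2\delta+E^2/\delta)/\eps$.
\end{proof}

Away from $\Sigma$, the passage to the limit is classical.

\begin{lemma}\label{lem:limit}
Every sequence of viscous approximations with $\eps\to0$ has a subsequence that
converges a.e. The limit $u$ is a weak solution and a Kruzhkov solution, it
belongs to $C([0,\infty);L^1_{loc}(\R^d))$, and $u(0)=u_0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^d)$, with $[t_1,t_2]\times\supp\varphi$ disjoint
from $\Sigma$. Test \eqref{eq:visc} with $u_\eps\varphi^2$ and use the identity
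\[
 \ff(X,u_\eps)\cdot\nabla u_\eps
 =\dv\int_a^{u_\eps}\ff(X,k)\,dk-\int_a^{u_\eps}D(X,k)\,dk .
\]
This gives
\begin{equation}\label{eq:energy}
 \int u_\eps(t_2)^2\varphi^2
 +2\eps\int_{t_1}^{t_2}\!\!\int|\nabla u_\eps|^2\varphi^2
 \le\int u_\eps(t_1)^2\varphi^2+C(t_2-t_1).
\end{equation}
Lemma~\ref{lem:kato}, with $w=u_\eps-k$, $E=0$ and a constant $\delta\to0$,
gives in $\Omega$, for all $k\in\R$,
\begin{equation}\label{eq:kruzeps}
 \Div\bq(X,u_\eps,k)\le\eps\Delta|u_\eps-k|
 +\sgn(u_\eps-k)\bigl(S(X,u_\eps)-D(X,k)\bigr).
\end{equation}
The difference of the two sides is a nonnegative measure. Testing with a
cut-off shows that it is locally bounded, uniformly in $\eps$. By
\eqref{eq:energy}, $\eps\Delta|u_\eps-k|\to0$ in $H^{-1}_{loc}(\Omega)$. Murat's
lemma and Proposition~\ref{prop:known}(i) now give the subsequence.

The limit is a weak solution with datum $u_0$. Inequality \eqref{eq:kruzeps}
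passes to the limit when $\{u=k\}$ is a null set, hence for all but countably
many $k$. For the other $k$, average the limits from the left and from the
right. So $u$ is a Kruzhkov solution, and it is continuous for $t>0$ by
Proposition~\ref{prop:known}(ii).

As $t\downarrow0$, the weak formulation gives $u(t)\rightharpoonup u_0$, and
\eqref{eq:energy} gives
$\limsup\int u(t)^2\varphi^2\le\int u_0^2\varphi^2$. The convergence is
therefore strong away from the closed null set $\{x:(0,x)\in\Sigma\}$. Since $u$
is bounded, it holds in $L^1_{loc}(\R^d)$.
\end{proof}

We come to the main step.

\begin{lemma}\label{lem:layer}
Let $u$ be a limit as in Lemma~\ref{lem:limit}. At a.e.\ point of $\Sigma\cap U$,
and for every $k$ strictly between $u^-$ and $u^+$,
\[
 \iota\,(g(k)-s)<0\quad\Longrightarrow\quad
 \iota\,(f-s)\ge0\ \text{ on }[k,u^+].
\]
\end{lemma}

\begin{proof}
Fix $X_0\in\Sigma\cap U$ that is a Lebesgue point of $u^\pm$ and $N$, and at
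which $g(u^-)=f(u^+)$. In this proof $f,g,s,N_0,n_0$ are taken at $X_0$, and
\[
 A(X)=|X-X_0|+|N-N_0| .
\]
The symmetry $u\mapsto-u$, $\ff(X,k)\mapsto-\ff(X,-k)$, $S(X,k)\mapsto-S(X,-k)$
allows us to assume that $u^-<k<u^+$ at $X_0$. Let $m$ be the minimum of $f$ on
$[k,u^+]$, and let $c$ be the first point where it is attained. It suffices to
prove that $s\le\max\{m,g(k)\}$.

\smallskip\noindent\emph{The profile.}
Define $R$ by
\[
 R(y)=k\quad(y\le0),\qquad |n_0|^2R'(y)=f(R(y))-m\quad(y>0).
\]
Then $R$ is nondecreasing, $R(+\infty)=c$, and $|R''|\le CR'$ for $y>0$. Hence
\[
 \omega(y)=R'(|y|)+e^{-|y|}
\]
is positive, Lipschitz and integrable, with $R'\le\omega$ and
$|\omega'|\le C\omega$. Put
\[
 R_\eps=R(z/\eps),\qquad \omega_\eps=\eps^{-1}\omega(z/\eps),\qquad
 \bK=\bF(X,R_\eps)-R'(z/\eps)\,(0,n_0).
\]
We claim that in $U$
\begin{equation}\label{eq:K}
 |\Div\bK|\le C+CA\,\omega_\eps+\bigl(|m-g(k)|+CA\bigr)\,d\sigma .
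\end{equation}
For $z<0$ we have $\Div\bK=D(X,k)$, which is bounded. For $z>0$ write
\[
 \bK=\bP(z/\eps)+\bigl[\bF^+(X,R_\eps)-\bF^+(X_0,R_\eps)\bigr],\qquad
 \bP=\bF^+(X_0,R)-R'\,(0,n_0).
\]
The equation for $R$ says that $\bP\cdot N_0\equiv m$. Therefore
\[
 |\Div\bP(z/\eps)|=\eps^{-1}|\bP'(z/\eps)\cdot(N-N_0)|\le CA\,\omega_\eps .
\]
By (A2), the gradient of the bracket is at most $C+C|X-X_0|\,\omega_\eps$.
Finally, the jump of $\bK\cdot N$ across $\Sigma$ is $m-g(k)+O(A)$. This proves
\eqref{eq:K}.

\smallskip\noindent\emph{The comparison.}
Since $\eps\nabla R_\eps=R'(z/\eps)\,n$, the function $w=u_\eps-R_\eps$ solves
\[
 \pa_tw+\dv(B-\eps\nabla w)=S(X,u_\eps)-\Div\bK,
\]
where
\[
 B=\ff(X,u_\eps)-\ff(X,R_\eps)+R'(z/\eps)(n_0-n).
\]
Fix $\kappa\in(0,1)$ and apply Lemma~\ref{lem:kato} with
\[
 E=A\,\omega(z/\eps),\qquad \delta=\kappa\,\omega(z/\eps).
\]
The constant $M$ can be chosen independent of $\eps$ and $\kappa$. Using
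\eqref{eq:K} and the boundedness of $A$, we obtain
\[
 \pa_t\eta+\dv\Bigl(\theta B+\frac{\eps\delta\nabla\delta}{\eta}\Bigr)
 \le\eps\Delta\eta+C+C\Bigl(\kappa+\frac A\kappa\Bigr)\omega_\eps
 +\bigl(|m-g(k)|+CA\bigr)\,d\sigma .
\]
Let $\eps\to0$. Off $\Sigma$, the functions $\delta$, $E$ and
$\eps\delta\nabla\delta/\eta$ tend boundedly to $0$, and $R_\eps$ tends to
$R_0=k\,1_{z<0}+c\,1_{z>0}$. Moreover $\omega_\eps$ and $A\omega_\eps$ converge
weakly to $\|\omega\|_{L^1}\,d\sigma$ and $\|\omega\|_{L^1}A\,d\sigma$. Thus
\[
 \Div\bq(X,u,R_0)\le C+\bigl(|m-g(k)|+C\kappa+CA/\kappa\bigr)\,d\sigma .
\]
By Lemma~\ref{lem:cut}(a), a.e.\ on $\Sigma\cap U$,
\[
 \bigl(\bq^+(X,u^+,c)-\bq^-(X,u^-,k)\bigr)\cdot N
 \le|m-g(k)|+C\kappa+CA/\kappa .
\]
The left-hand side is a Lipschitz function of $(X,u^\pm,N)$. Average over
shrinking balls around $X_0$, where the mean of $A$ tends to $0$, and then let
$\kappa\to0$. Since $u^-<k$ and $c\le u^+$ at $X_0$, we find
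\[
 (s-m)+(s-g(k))\le|m-g(k)| .
\]
This is the inequality $s\le\max\{m,g(k)\}$.
\end{proof}

\section{Well-posedness of the Cauchy problem}\label{sec:global}

\begin{theorem}\label{th:main}
Assume \textup{(A1)--(A4)}. Then \eqref{eq:cl} has a unique admissible solution
$u$, and every family of viscous approximations converges to $u$ in
$L^1_{loc}(\Pi)$. If $v$ is the admissible solution with datum $v_0$, then for
all $t,r>0$
\begin{equation}\label{eq:stab}
 \int_{|x|<r}|u(t)-v(t)|\,dx\le e^{Lt}\int_{|x|<r+Lt}|u_0-v_0|\,dx .
\end{equation}
The factor $e^{Lt}$ can be omitted when $S=0$.
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Two admissible solutions satisfy \eqref{eq:kato} in $\Omega$.
By Lemmas~\ref{lem:germ}, \ref{lem:diss} and~\ref{lem:cut}(a), they satisfy it in
every chart. By Lemma~\ref{lem:cut}(b), they satisfy it in $\{t>0\}$. The space
component of $\bq(X,u,v)$ and the right-hand side of \eqref{eq:kato} are bounded
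by $L|u-v|$. Integration over a backward cone of slope $L$ and Gronwall's lemma
give \eqref{eq:stab}.

\emph{Existence.} Let $u$ be a limit as in Lemma~\ref{lem:limit}. In a chart,
let $p$ be the point nearest to $u^-$ in the closure of
\[
 \{u^+\}\cup\bigl\{k\in\mathbb Q\text{ strictly between }u^-\text{ and }u^+:\
 \iota(g(k)-s)<0\bigr\}.
\]
This is a measurable function on $\Sigma\cap U$, and we take a Borel
representative. By construction, $\iota(g-s)\ge0$ on $[u^-,p]$. By
Lemma~\ref{lem:layer} and continuity, $\iota(f-s)\ge0$ on $[p,u^+]$. So
\eqref{eq:germ} holds, and Lemma~\ref{lem:germ} gives \eqref{eq:adm} in the
chart.

Cover $(\Sigma\setminus\gamma)\cap\{t>0\}$ by countably many charts $U_i$, with
corresponding functions $p_i$. In $U_i$, inequality \eqref{eq:adm} is an
inequality between measures, so it can be restricted to Borel subsets. Put
$p=p_i$ on $(\Sigma\cap U_i)\setminus\bigcup_{j<i}U_j$ and $p=u$ elsewhere. Then
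\eqref{eq:adm} holds off $\gamma$, and hence in $\{t>0\}$ by
Lemma~\ref{lem:cut}(b). Thus $u$ is admissible. By uniqueness, the whole family
$(u_\eps)$ converges to $u$.
\end{proof}

\section{Conclusion}

The geometry of $\Sigma$ enters the proof through two facts only: almost every
point is a Lebesgue point of the normal, and $\gamma$ is removable. Curvature
and motion of the interface and heterogeneity of the flux are all measured by
the one function $A$, whose mean vanishes at such a point. For this reason the
general case can be proved at once, without a preliminary flat case, and the
viscosity need not be adapted to the interface.

\appendix
\section{Doubling of variables and strong traces}

The arguments below are known. We include them because the usual references
assume smoother coefficients or state their hypotheses differently.

\begin{proof}[Proof of Proposition~\ref{prop:known}\textup{(ii)}, after \cite{Kru}]
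Let $j_h$ be a mollifier on $\R^{d+1}$, and write $k=u(X)$, $l=v(Y)$. Adding the
inequalities for $u$ and $v$, tested with $\varphi(X)j_h(X-Y)$, gives
$\Div\bQ_h\le r_h$ locally in $\Omega$, where
\begin{align*}
 \bQ_h&=\int\bq(X,k,l)\,j_h(X-Y)\,dY,\\
 r_h&=\int\bigl(\bq(X,k,l)-\bq(Y,k,l)\bigr)\cdot\nabla_Xj_h(X-Y)\,dY\\
 &\quad+\int\sgn(k-l)\bigl(D(Y,k)-D(X,l)+S(X,k)-S(Y,l)\bigr)j_h(X-Y)\,dY .
\end{align*}
The functions $D$ and $S$ are Lipschitz in the state variable, and
$\bq(X,k,l)-\bq(Y,k,l)$ is $C|X-Y|$-Lipschitz in $l$. Translations are
continuous in $L^1$. So, with an error $o(1)$ in $L^1_{loc}$, we may replace $Y$
by $X$ in $D$ and $S$, and then replace $l$ by $v(X)$. After an integration by
parts, the first integral in $r_h$ cancels the terms in $D$ up to $o(1)$. Hence
$\bQ_h$ and $r_h$ converge in $L^1_{loc}$ to $\bq(X,u,v)$ and to the right-hand
side of \eqref{eq:kato}. This proves \eqref{eq:kato}.

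If $v=u$, both limits vanish. The time component $W_h$ of $\bQ_h$ dominates
$|u-u*j_h|$, and for $0\le\varphi\in C_c^\infty(\Omega)$
\[
 \operatorname*{ess\,sup}_t\int W_h\varphi\,dx
 \le\|\bQ_h\cdot\nabla_X\varphi+r_h\varphi\|_{L^1}\to0 .
\]
Thus $u\varphi$ is a uniform limit of continuous $L^1$-valued functions of $t$.
Since $u$ is bounded and each time slice of $\Sigma$ is closed and null,
$u\in C((0,\infty);L^1_{loc})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:known}\textup{(iii)},
after \cite{Vas,P07}; see also \cite{AlM,CDDG}]
Consider the side $z>0$. There $\Div\bq(X,u,k)\le C$. Testing with
$\varphi\min\{1,z^+/h\}$ and letting $h\to0$ shows that
\[
 \Div\bigl(1_{z>0}\,\bq(X,u,k)\bigr)=\lambda_k+\tau_k\,d\sigma\quad\text{in }U,
\]
where $\lambda_k$ is a Radon measure that does not charge $\Sigma$, and $\tau_k$
is bounded. Almost every $X_0\in\Sigma\cap U$ has the following properties:
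$\phi$ is differentiable there; $\bF_0:=\bF^+(X_0,\cdot)$ is nondegenerate; and,
for all rational $k$, $X_0$ is a Lebesgue point of $\tau_k$ and
$|\lambda_k|(\{|X-X_0|<r\})=o(r^d)$.

Put $u_r(Y)=u(X_0+rY)$, $H=\{Y\cdot N_0>0\}$ and $\bq_0=\bq^+(X_0,\cdot,\cdot)$.
Locally in $H$, $\Div\bq_0(u_r,k)$ is the sum of a measure of mass $o(1)$ and
the divergence of an $O(r)$ field. It is precompact in $H^{-1}_{loc}$ for
rational $k$ by Murat's lemma, and for all $k$ by uniform approximation. By
part (i), $(u_r)$ is precompact in $L^1_{loc}(H)$. Any limit $\bar u$ as $r\to0$
satisfies
\[
 \Div\bigl(1_H\,\bq_0(\bar u,k)\bigr)=\tau(k)\,d\sigma|_{\pa H},
\]
where $\tau$ is the Lipschitz extension of $k\mapsto\tau_k(X_0)$ from the
rationals. Differentiate in $k$. For a.e.\ $k$ with
$f'(k)=\bF_0'(k)\cdot N_0\ne0$, we get
\[
 \bF_0'(k)\cdot\nabla_Y
 \Bigl[1_H\Bigl(\sgn(\bar u-k)+\frac{\tau'(k)}{f'(k)}\Bigr)\Bigr]=0 .
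\]
The bracket vanishes outside $H$ and is invariant in a direction transversal to
$\pa H$, so it is zero. These $k$ are dense, because $f$ is not constant on any
interval. Hence $\bar u$ is a constant $u^+(\sigma_0)$ that does not depend on
the subsequence; here $\sigma_0$ is the parameter of $X_0$.

It follows that, for a.e.\ $\sigma_0$, the mean of $|u-u^+(\sigma_0)|$ over
$\{|\sigma-\sigma_0|<h,\ 0<z<h\}$ tends to $0$. Integrating in $\sigma_0$, and
using the $L^1$ continuity of translations of $u^+$, we see that $u^+$ is a
trace. The side $z<0$ is treated in the same way.
\end{proof}

\end{document}
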